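# A short derivation of the poroelastic plate model by simultaneous homogenization and dimension reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a layered elastic plate of thickness $h$ whose pores, of size $\varepsilon\ll h$, are filled with a Stokes fluid. Bužančić, Hernández-Llanos, Velčić and Žubrinić showed that the limit as $h\to0$ is a Biot plate, with or without inertia. We give a shorter proof that needs no decomposition of plate displacements. The limit strain is identified from the Saint-Venant compatibility condition, the limit pressure is given by a formula, and the test functions at the contacts between layers are mollified curves. Uniqueness and strong convergence follow from a mollification in time.

## 1. Introduction

Biot's equations can be obtained by homogenizing a fluid–structure problem at the pore scale; for an incompressible fluid see [7]. Marciniak-Czochra and Mikelić [16] reduced the three-dimensional Biot system to a plate model, and Gurvich and Webster [13] studied the well-posedness of such plates. When both limits are taken together, the result depends on the ratio of the pore size $\varepsilon$ to the thickness $h$. Gahn [10] treated $\varepsilon\sim h$; see [4] for a related model of hydrogels. Bužančić, Hernández-Llanos, Velčić and Žubrinić [3] treated layered plates with $\varepsilon\ll h$, where the limit pressure diffuses only across the thickness.

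This paper gives a new proof of the main result of [3], the derivation of the limit model (Theorems 3.1, 3.7 and 4.1 of the arXiv version). We keep its minimal time regularity of the loads, which need not vanish at $t=0$, and we allow every kind of contact between layers. Remarks 2.2 and 4.2 record where the wording of [3] has to be made precise.

Section 2 contains the microscopic problem and the a priori estimates. Section 3 deals with the quasi-static case and Section 4 with inertia. Section 5 adds uniqueness and strong convergence. The appendices contain the auxiliary claims on Korn's inequality and two-scale convergence.

The main results are Theorem 3.1 (compactness), Theorem 3.4 (the quasi-static model) and Theorem 4.1 (the model with inertial term). We do not revisit the existence theory of [3] for limit problems with more general data.

### 1.1. Techniques and novelties

We retain from [3] the scalings, the splitting of the displacement, the cell problems and the general shape of the test functions. Four parts of the argument are replaced.

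1. **The strain.** In [3] the limit strain is found through Griso's decomposition [12], two refinements of it (compare [2]), and two-scale theorems for Hessians and scaled gradients. We use instead that the Saint-Venant condition is inherited by the two-scale limit in the fast variable (Lemma B.1). The Kirchhoff–Love part then needs only Korn's inequality on a fixed domain, as in [5]. That two-scale limits inherit differential constraints is a known principle; see [9], and [15] for thin films. A planar form of the Fourier step is [14, Lemma 4.1].
2. **The pressure.** The limit pressure is defined by balancing it against the mean normal stress of the skeleton. No compactness in spaces of negative order is needed, and the uniform bound comes from one sine series.
3. **The contacts.** In [3] the solenoidal test fields are obtained by building smooth tubes and solving a divergence problem in them. We mollify the tangent field of a polygonal line, which is the classical regularization of a closed current [18].
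4. **Time regularity.** A one-sided mollification in time gives the energy identity for both the microscopic and the limit problem. It replaces the approximation of the data and the semigroup argument.

No lemma of [3] is used in the derivation. Besides the solvability of the microscopic problem, we quote only textbook facts: Korn's second inequality, Rellich's theorem, and extension and density in Sobolev spaces on Lipschitz domains.

### 1.2. Notation

Let $\omega\subset\mathbb R^2$ be a rectangle with integer vertices, $I=(-\frac12,\frac12)$, $\Omega=\omega\times I$, $Y=(0,1)^3$ and $\mathcal Y=\mathbb R^3/\mathbb Z^3$. We write $x=(\hat x,x_3)$, $v=(v_*,v_3)$, $\langle f\rangle=\int_Yf\,dy$ and $\bar f=\int_If\,dx_3$. The subscript $\#$ means $\omega$-periodicity in $\hat x$, a dot over a space means zero mean, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Greek indices run over $\{1,2\}$. We put $a\odot b=\operatorname{sym}(a\otimes b)$ and regard $2\times2$ matrices as $3\times3$ matrices by adding zeros. Further,
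$$\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3),\quad e_h=\operatorname{sym}\nabla_h,\quad \operatorname{div}_h=\operatorname{tr}\nabla_h,\quad \pi_hv=(hv_*,v_3).$$

We assume that $h\to0$ and $\delta:=\varepsilon/h\to0$, with $1/h$ and $1/\delta$ integers. The fast variable is $y^h(x)=(\hat x/\varepsilon,x_3/\delta)$. For smooth $\varphi$ and smooth periodic $\phi$,
$$\varepsilon\nabla_h\big[\varphi\,\phi(y^h)\big]=\varphi\,(\nabla_y\phi)(y^h)+O(\delta).\tag{1.1}$$
Two-scale convergence with respect to $y^h$ is denoted by $\overset{2}{\rightharpoonup}$; its properties (B1)–(B3) are listed in Appendix B. Finally,
$$f^\nu=\int_0^Tf(t)\nu(t)\,dt,\qquad \mathcal N=\{\nu\in H^1(0,T):\nu(T)=0\}.$$

## 2. Setting of the problem

### 2.1. Geometry and material assumptions

We work on the rescaled plate $\Omega$. It is tiled by *cells*, the boxes on which $y^h$ ranges over some $k+Y$ with $k\in\mathbb Z^3$. There are $m$ types of cells. Type $i$ is given by disjoint, open, connected Lipschitz sets $Y_s^i\ne\emptyset$ and $Y_f^i$ (possibly empty) whose closures cover $\overline Y$. The slab $\omega\times(d_i^h,d_{i+1}^h)$ consists of cells of type $i$, where
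$$d_i^h\to d_i,\qquad d_1^h=-\tfrac12=d_1<\dots<d_{m+1}=\tfrac12=d_{m+1}^h .$$
We put $I_i=(d_i,d_{i+1})$.

When cells are put together, the fluid (solid) region is the interior of the closure of the union of their fluid (solid) parts. This defines $\Omega^h_f$ and $\Omega^h_s$, continued periodically in $\hat x$, as well as $\mathcal Y_f^i,\mathcal Y_s^i\subset\mathcal Y$.

**Assumption 2.1.** These regions are Lipschitz, and the closure of $\Omega_f^h$ does not meet $\{x_3=\pm\frac12\}$. The set $\Omega_s^h$ is connected, and so is the periodic repetition of each $Y_s^i$ in $\mathbb R^3$.

It follows that the solid parts of two adjacent cells are joined through their common face. Otherwise, by periodicity, the plane of that face would separate the solid.

Call a horizontal plane *sealed* if it does not meet $\Omega_f^h$. An $H^1$ field that vanishes on the solid is a limit of smooth fields supported in the fluid, so it has zero trace on sealed planes. The same holds on the torus.

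Type $i$ is *permeable* if $\mathcal Y_f^i$ meets $\{y_3=0\}$. The interface $d_i$, $2\le i\le m$, is *open* if types $i-1$ and $i$ are permeable and the plane $x_3=d_i^h$ is not sealed. Looking at the heights $d_i^h$ and $d_i^h\pm\delta$, we see that
$$\text{every }d_i\text{ that is not an open interface is a limit of heights of sealed planes.}\tag{2.1}$$
Let $J_p$ be the union of the open interfaces and the $I_i$ with $Y_f^i\neq\emptyset$. Let $J_K$ be the union of the open interfaces and the permeable $I_i$. We put
$$\Omega_p=\omega\times J_p,\qquad\Omega_K=\omega\times J_K,\qquad M=\{\varphi\in L^2(\Omega_p):\partial_3\varphi\in L^2(\Omega_K)\}.$$

**Remark 2.2.** (a) The connectedness of the periodic solid is not listed in [3]. It is a standing hypothesis of the extension theorem of [17], which [3] uses to state its result. It cannot be omitted: in a layer of isolated columns, neighbours can bend against each other at almost no cost, and no uniform extension exists.

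(b) In [3] an interface is said to carry a flow if $\mathcal Y_f^{i-1}\cap\mathcal Y_f^i\cap\{y_3=0\}\neq\emptyset$. This agrees with being open, except when two permeable cells communicate only through places where their own top and bottom faces do not match. Fluid can cross such an interface, while the proof in [3] uses that it does not. We count it as open.

The elasticity tensors $\mathbb A^i(y)$ are bounded, have the usual symmetries, are uniformly positive definite on $Y^i_s$, and are set to zero on $Y_f^i$. In the $i$-th slab $\mathbb A^h=\mathbb A^i(y^h)$, and $\chi^h$ is the indicator of $\Omega_f^h$. For $x_3\in I_i$ we write $\mathbb A=\mathbb A^i$, $Y_{f}=Y_{f}^i$, $Y_s=Y_s^i$ and $\chi=\chi_{Y_f^i}$. The density $\kappa^h$ lies between two positive constants and converges weakly-$*$ to $\kappa$.

### 2.2. The microscopic equations

The displacement $u^h\in L^\infty(0,T;H^1_\#(\Omega;\mathbb R^3))$ satisfies
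$$\partial_tu^h\in L^2(0,T;L^2(\Omega)\cap H^1(\Omega_f^h)),\qquad u^h(0)=0,\qquad\operatorname{div}_hu^h=0\ \text{ in }\Omega_f^h .$$
The pressure $p^h$ is a bounded functional on $\{\varphi\in H^1(0,T;L^2(\Omega_f^h)):\varphi(T)=0\}$. For all $v\in H^1(0,T;H^1_\#(\Omega;\mathbb R^3))$ with $v(T)=0$,
$$\begin{aligned}\int_0^T\!\!\int_\Omega\Big(-\eta\kappa^h\partial_tu^h\cdot\partial_tv&+\frac{2\varepsilon^2}{h^4}\chi^he_h(\partial_tu^h):e_h(v)+\frac1{h^2}\mathbb A^he_h(u^h):e_h(v)\Big)\\&-\frac1{h^2}\,p^h[\operatorname{div}_hv]=\int_0^T\!\!\int_\Omega F^h\cdot v .\end{aligned}\tag{2.2}$$
Here $\eta=\eta(h)>0$. For each $F^h\in L^2((0,T)\times\Omega)$ this problem has exactly one solution; see [8] and [3, Section 2.2]. For $\nu\in\mathcal N$, let $(p^h)^\nu\in L^2(\Omega^h_f)$ represent $\varphi\mapsto p^h[\nu\varphi]$, and extend it by zero.

**Assumption 2.3.** We have $\int_\Omega F^h(t)=0$ and $\pi_hF^h\overset2\rightharpoonup F$, and one of the following holds.

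- **(Q)** $\eta\to0$, and $\pi_hF^h$ is bounded in $H^1(0,T;L^2(\Omega))$.
- **(I)** $\eta=1$, $hF^h_*$ is bounded in $H^1(0,T;L^2(\Omega))$, and $F_3^h$ is bounded in $L^2((0,T)\times\Omega)$.

Assumptions 2.1 and 2.3 are in force from now on.

### 2.3. A priori estimates

The following extension lemma is of a standard kind [17, 11]. A proof for the layered geometry is in Appendix A.

**Lemma 2.4.** *There are bounded linear extension operators $v\mapsto\hat v$ from $H^1_\#(\Omega_s^h;\mathbb R^3)$ to $H^1_\#(\Omega;\mathbb R^3)$ with $\|e_h(\hat v)\|\le C\|e_h(v)\|_{L^2(\Omega_s^h)}$, where $C$ does not depend on $h$.*

Fix any such operators and set
$$U^h=\pi_{1/h}\hat u^h,\quad W^h=\frac{u^h-\hat u^h}{h^2},\quad E^h=\frac{e_h(\hat u^h)}h,\quad D^h=\frac{\varepsilon}{h^2}\chi^he_h(\partial_tu^h).\tag{2.3}$$
Then $W^h=0$ on the solid, $\operatorname{tr}D^h=0$, and
$$\varepsilon e_h(W^h)=\int_0^tD^h\,ds-\delta\chi^hE^h,\qquad h\operatorname{div}_hW^h=-\chi^h\operatorname{tr}E^h,\tag{2.4}$$
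$$e_{\alpha\beta}(U^h)=E^h_{\alpha\beta},\quad e_{\alpha3}(U^h)=hE^h_{\alpha3},\quad e_{33}(U^h)=h^2E^h_{33},\quad\|\pi_{1/h}u^h-U^h\|\le h\|W^h\|.\tag{2.5}$$
For $\nu\in\mathcal N$ put
$$P^h=h^{-1}(p^h)^\nu,\quad S^h=\mathbb A^h(E^h)^\nu-P^h\mathbb I+2\delta(D^h)^\nu,\quad f^h=(F^h)^\nu+\eta\kappa^h(\partial_tu^h)^{\nu'} .$$
With the test function $h\nu(t)v(x)$, equation (2.2) becomes the static balance
$$\int_\Omega S^h:e_h(v)=h\int_\Omega f^h\cdot v\qquad\text{for all }v\in H^1_\#(\Omega;\mathbb R^3).\tag{2.6}$$
This is the only form of (2.2) that we use.

**Proposition 2.5.** *For a.e. $t$ we have $\int_\Omega\kappa^hu^h=0$,*
$$\frac\eta2\int_\Omega\kappa^h|\partial_tu^h|^2+\frac12\int_\Omega\mathbb A^hE^h:E^h+2\int_0^t\|D^h\|^2=\int_0^t\!\!\int_\Omega F^h\cdot\partial_tu^h,\tag{2.7}$$
*and, uniformly in $h$ and $t$,*
$$\sqrt\eta\,\|\partial_tu^h\|+\|E^h\|+\|U^h\|_{H^1}+\|W^h\|+\varepsilon\|\nabla_hW^h\|+\|D^h\|_{L^2((0,T)\times\Omega)}\le C.$$

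*Proof.* Take $v$ constant in (2.6). Since $\nu'$ is arbitrary, $\int_\Omega\kappa^h\partial_tu^h=0$, which gives the first claim.

Let $\rho_\sigma$ be a mollifier supported in $(0,\sigma)$, and put $g_\sigma(t)=\int_0^t\rho_\sigma(t-s)g(s)\,ds$. The function $\nu=\rho_\sigma(t-\cdot)$ lies in $\mathcal N$, and
$$g^\nu=g_\sigma(t),\qquad g^{\nu'}=-\partial_tg_\sigma(t),\qquad g_\sigma(0)=0,\qquad(\partial_tg)_\sigma=\partial_tg_\sigma\ \text{ if }g(0)=0.\tag{2.8}$$
Use this $\nu$ and $v=\partial_tu^h_\sigma(t)$ in (2.6). The pressure term vanishes, and integration in $t$ gives (2.7) for $u_\sigma^h$ and $F^h_\sigma$. As $\sigma\to0$, each term converges in $L^1(0,T)$. This proves (2.7).

Let $N^2<\infty$ be the essential supremum of the left side of (2.7). Lemma 2.4 gives $\|E^h\|\le CN$. Korn's inequality (A.1) on each cell, together with (2.4), gives
$$\|W^h\|+\varepsilon\|\nabla_hW^h\|\le C\varepsilon\|e_h(W^h)\|\le CN .$$
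By (2.5) and (A.1) on $\Omega$, the field $U^h$ differs from its mean by at most $CN$ in $H^1$. The mean is also at most $CN$, because $\int_\Omega\kappa^h\pi_{1/h}u^h=0$. Hence $\|U^h\|_{H^1}+\|\pi_{1/h}u^h\|\le CN$.

Now write $F^h\cdot\partial_tu^h=\pi_hF^h\cdot\partial_t\pi_{1/h}u^h$ and integrate by parts in time. In case (I) do so only for the in-plane components, and use $\|\partial_tu_3^h\|\le CN$ for the third. The right side of (2.7) is then at most $CN$. So $N^2\le CN$. ∎

In particular, for fixed $\nu$, the functions $\pi_hf^h$ and $hf^h$ are bounded in $L^2(\Omega)$.

**Proposition 2.6.** *For each $\nu\in\mathcal N$, the pressure $P^h$ is bounded in $L^2(\Omega)$.*

*Proof.* Solve $\operatorname{div}_h\nabla_h\phi=P^h$ by expanding in the $\omega$-periodic functions $e^{i\xi\cdot\hat x}\sin(n\pi(x_3+\frac12))$, $n\geq1$. The eigenvalues are $-(|\xi|^2+n^2\pi^2/h^2)$, so Parseval's identity gives $\|\nabla_h^2\phi\|=\|P^h\|$ and $\|\nabla_h\phi\|\le h\|P^h\|$. With $v=\nabla_h\phi$ in (2.6),
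$$\|P^h\|^2=\int_\Omega\big(\mathbb A^h(E^h)^\nu+2\delta(D^h)^\nu\big):\nabla_h^2\phi-h\int_\Omega f^h\cdot\nabla_h\phi\le C_\nu\|P^h\|.\qquad∎$$

## 3. Quasi-static case

Everything in this section holds in both regimes, except for the plate equation (3.10). For $\theta=(\theta_*,\theta_3)$ in $L:=H^1_\#(\omega;\mathbb R^2)\times H^2_\#(\omega)$ put
$$\mathcal U(\theta)=(\theta_*-x_3\nabla\theta_3,\ \theta_3),\qquad\mathcal G(\theta)=e(\theta_*)-x_3\nabla^2\theta_3,$$
and let $L_{\kappa,0}=\{\theta\in L:\int_\Omega\kappa\,\mathcal U(\theta)=0\}$. For $\zeta\in H^1(\mathcal Y;\mathbb R^3)$ and $r\in\mathbb R^3$ put
$$\mathfrak C(\zeta,r)=e_y(\zeta)+r\odot e_3 .$$
Let $\mathcal V^i$ be the space of divergence-free fields in $H^1(\mathcal Y;\mathbb R^3)$ that vanish on $Y_s^i$. For $x_3\in I_i$ we write $\mathcal V=\mathcal V^i$.

### 3.1. Compactness result

**Theorem 3.1.** *Along a subsequence there exist*
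$$(\mathfrak a,\mathfrak b)\in L^\infty(0,T;L_{\kappa,0}),\qquad w\in L^\infty(0,T;L^2(\Omega;\dot H^1(\mathcal Y;\mathbb R^3))),\qquad g\in L^\infty(0,T;L^2(\Omega;\mathbb R^3)),$$
$$u_f^0\in H^1(0,T;L^2(\Omega;H^1(\mathcal Y;\mathbb R^3))),\qquad p\in L^\infty(0,T;L^2(\Omega)),$$
*with $u_f^0(t,x,\cdot)\in\mathcal V$, $u_f^0(0)=0$ and $p=0$ outside $\Omega_p$, such that the following holds. With $U=\mathcal U(\mathfrak a,\mathfrak b)$ and $G=\mathcal G(\mathfrak a,\mathfrak b)$,*
$$(\pi_{1/h}u^h)^\nu\to U^\nu\ \text{ in }L^2(\Omega)\quad\text{for all }\nu\in L^1(0,T),\tag{3.1}$$
$$E^h\overset2\rightharpoonup E:=G+\mathfrak C(w,g),\tag{3.2}$$
$$W^h\overset2\rightharpoonup u_f^0,\qquad\varepsilon e_h(W^h)\overset2\rightharpoonup e_y(u_f^0),\qquad D^h\overset2\rightharpoonup D:=e_y(\partial_tu_f^0),\tag{3.3}$$
$$h^{-1}(p^h)^\nu\overset2\rightharpoonup\chi p^\nu\quad\text{for all }\nu\in\mathcal N.\tag{3.4}$$
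*For a.e. $t$,*
$$\int_{\Omega_p}\langle\chi\operatorname{tr}E\rangle\,\varphi=\int_{\Omega_p}\langle u^0_{f,3}\rangle\,\partial_3\varphi\qquad\text{for all }\varphi\in L^2(\omega;H^1(J_p)).\tag{3.5}$$
*For a.e. $(t,x)$, the stress $\Sigma:=\mathbb AE-\chi p\,\mathbb I$ satisfies*
$$\langle\Sigma:\mathfrak C(\zeta,r)\rangle=0\qquad\text{for all }\zeta\in H^1(\mathcal Y;\mathbb R^3),\ r\in\mathbb R^3.\tag{3.6}$$

*Proof.* By Proposition 2.5 we may choose a subsequence along which $U^h\overset*\rightharpoonup U$ in $L^\infty(0,T;H^1_\#(\Omega))$ and $E^h,W^h,D^h$ have two-scale limits $E,u_f^0,D$.

**Step 1. The skeleton.** By (2.5), $e_{j3}(U)=0$ for $j=1,2,3$. So $U_3=\mathfrak b(t,\hat x)$ and $U_*=\mathfrak a(t,\hat x)-x_3\nabla\mathfrak b$. Taking the first two moments in $x_3$ shows that $\mathfrak a$ and $\nabla\mathfrak b$ lie in $L^\infty(0,T;H^1_\#(\omega))$. Rellich's theorem and (2.5) give (3.1), and then $\int_\Omega\kappa^hu^h=0$ gives $\int_\Omega\kappa U=0$.

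Again by (2.5), $\langle E\rangle_{\alpha\beta}=G_{\alpha\beta}$. Define $g$ by $\langle E\rangle=G+g\odot e_3$. Lemma B.1 gives $E-\langle E\rangle=e_y(w)$, which is (3.2).

**Step 2. The fluid.** By (B3), $u_f^0$ is $H^1(\mathcal Y)$-valued and $\varepsilon e_h(W^h)\overset2\rightharpoonup e_y(u_f^0)$. It vanishes on the solid, and (2.4) gives $e_y(u_f^0)=\int_0^tD\,ds$. Since $\operatorname{tr}D=0$, it takes values in $\mathcal V$. By (A.1), $e_y$ is an isomorphism of $\mathcal V$ onto a closed subspace of $L^2(Y)$. Hence $u_f^0$ is $H^1$ in time, $u_f^0(0)=0$, and (3.3) holds.

Let $J$ be a component of $J_p$. By (2.1) there are slabs $B^h$, bounded by sealed planes, whose faces converge to those of $\omega\times J$. For $\varphi\in C_c^\infty(\omega\times\mathbb R)$, the second identity in (2.4) gives
$$\int_{B^h}\chi^h\operatorname{tr}E^h\,\varphi=\int_{B^h}\big(hW_*^h\cdot\nabla_{\hat x}\varphi+W_3^h\,\partial_3\varphi\big),$$
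with no boundary terms. Average in time and let $h\to0$. These $\varphi$ are dense in $L^2(\omega;H^1(J))$, so (3.5) follows.

**Step 3. The pressure.** Define
$$p=\frac{\langle\mathbb AE\rangle_{33}}{|Y_f|}\ \text{ in }\Omega_p,\qquad p=0\ \text{ elsewhere}.$$
Then $p\in L^\infty(0,T;L^2(\Omega))$. Fix $\nu\in\mathcal N$ and let $P$ be any two-scale cluster point of the bounded sequence $P^h$. It vanishes on the solid, and the corresponding limit of $S^h$ is $S=\mathbb AE^\nu-P\,\mathbb I$.

For $\varphi\in C_c^\infty(\Omega)$, smooth periodic $\zeta$ and $r\in\mathbb R^3$, test (2.6) with
$$v=\varepsilon\varphi\,\zeta(y^h)+h\,r\int_0^{x_3}\varphi(\hat x,s)\,ds .$$
Here $v=O(h)$ and $e_h(v)=\varphi\,\mathfrak C(\zeta,r)(y^h)+O(h+\delta)$. Therefore $\langle S:\mathfrak C(\zeta,r)\rangle=0$ for a.e. $x$.

Taking $r=0$ and $\zeta$ supported in $Y_f$ shows that $P$ is constant in $y$ on the connected set $Y_f$. Taking $\zeta=0$ and $r=e_3$ gives $\langle P\rangle=\langle\mathbb AE^\nu\rangle_{33}$. So $P=\chi p^\nu$.

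The cluster point is thus unique, and (3.4) holds with no further extraction. Also $S=\Sigma^\nu$, and since $\nu$ is arbitrary we obtain (3.6). ∎

### 3.2. Effective tensors

Fix a layer. Let $\mathcal H$ be the space of restrictions to $Y_s$ of the fields $\mathfrak C(\zeta,r)$. By (A.2) it is a Hilbert space with scalar product $\langle\mathbb AC:C'\rangle$, and
$$\ell\big(\mathfrak C(\zeta,r)\big):=\langle\chi\operatorname{tr}\mathfrak C(\zeta,r)\rangle=|Y_f|\,r_3-\int_{Y_s}\operatorname{div}_y\zeta$$
is a well-defined bounded functional on it. For $G\in\mathbb R^{2\times2}_{\rm sym}$, the Riesz theorem gives unique $C_G,C_0\in\mathcal H$ and $q\in\mathcal V$ such that
$$\langle\mathbb A(G+C_G):C\rangle=0,\qquad\langle\mathbb AC_0:C\rangle=\ell(C)\qquad\text{for all }C\in\mathcal H,\tag{3.7}$$
$$2\langle e_y(q):e_y(\tau)\rangle=\langle\tau_3\rangle\qquad\text{for all }\tau\in\mathcal V.\tag{3.8}$$
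The left side of (3.8) equals $\langle\nabla_yq:\nabla_y\tau\rangle$, so $q$ solves the Stokes cell problem with force $e_3$. Define
$$\mathbb QG:G'=\langle\mathbb A(G+C_G):G'\rangle,\qquad\mathbb B^H=\langle\mathbb AC_0\rangle,\qquad\mathbb B=|Y_f|\,\mathbb I-\mathbb B^H,$$
$$M_0=\ell(C_0),\qquad\mathbb K_{33}=\langle q_3\rangle=2\langle|e_y(q)|^2\rangle .$$
These are the coefficients of [3], where the plate tensor is
$$\mathbb A^{\rm hom}(A,B):(A',B')=\int_I\mathbb Q(A-x_3B):(A'-x_3B')\,dx_3 .$$

**Proposition 3.2.**

1. *$\mathbb Q$ is symmetric and positive definite, and $M_0>0$ if $Y_f\neq\emptyset$.*
2. *$\ell(C_G)=-\mathbb B^H:G$.*
3. *In a permeable layer $\mathbb K_{33}>0$. In any other layer $\langle\tau_3\rangle=0$ for all $\tau\in\mathcal V$, so that $q=0$ and $\mathbb K_{33}=0$.*

*Proof.* By (3.7), $\mathbb QG:G'=\langle\mathbb A(G+C_G):(G'+C_{G'})\rangle$, which is positive definite by (A.2). Next, $M_0=\langle\mathbb AC_0:C_0\rangle$, and $C_0\ne0$ because $\ell(e_3\odot e_3)=|Y_f|>0$.

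The second claim is $\ell(C_G)=\langle\mathbb AC_0:C_G\rangle=-\langle\mathbb AC_0:G\rangle$.

In a permeable layer the right side of (3.8) is a non-zero functional, by Lemma 3.3 below. Otherwise every $\tau\in\mathcal V$ has zero trace on $\{y_3=0\}$, and $0=\int_Yy_3\operatorname{div}_y\tau=-\langle\tau_3\rangle$. ∎

### 3.3. Limit equations

We first construct test fields that carry a unit flux through the fluid.

**Lemma 3.3.** *For each permeable type $i$ there is a smooth $\tau^i\in\mathcal V^i$ with $\langle\tau^i\rangle=e_3$, and these fields can be chosen with the following property. Let $d_i$ be an open interface. Let $O\subset\mathbb R^3$ be the fluid region obtained by filling $\{y_3<0\}$ with cells of type $i-1$ and $\{y_3>0\}$ with cells of type $i$. Then there is a smooth divergence-free field $\tilde\tau$, $1$-periodic in $y_1,y_2$ and zero outside $O$, which equals $\tau^{i-1}$ for $y_3<-2$ and $\tau^i$ for $y_3>2$.*

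*Proof.* Let $\gamma$ be a polygonal line running from $y_3=-\infty$ to $y_3=+\infty$, and let $\rho$ be a mollifier supported in a ball of radius $r<1$ about the origin. Put
$$\tau_\gamma(y)=\sum_{k\in\mathbb Z^2\times\{0\}}\int_{\mathbb R}\rho(y-k-\gamma(s))\,\gamma'(s)\,ds .$$
This field is smooth and horizontally periodic. It is supported within distance $r$ of the translates of $\gamma$. It is divergence-free, because the divergence of each integrand is $-\frac d{ds}\rho(y-k-\gamma(s))$.

If type $i$ is permeable, the connected fluid parts of $Y$ and $Y+e_3$ communicate. So some polygonal arc in the fluid, within $\{0<y_3<2\}$, joins a point $a^i\in Y_f^i$ to $a^i+e_3$. Its vertical translates form a line $\gamma^i$. The field $\tau^i=\tau_{\gamma^i}$ is $\mathbb Z^3$-periodic, and its mean is the integral of $(\gamma^i)'$ over one arc, namely $e_3$.

At an open interface, follow $\gamma^{i-1}$ up to $a^{i-1}-e_3$, pass to $a^i$ by an arc in $O\cap\{|y_3|<1\}$, and continue along $\gamma^i$. Call this line $\gamma$ and set $\tilde\tau=\tau_\gamma$. The line agrees with $\gamma^{i-1}$ in $\{y_3<-1\}$ and with $\gamma^i$ in $\{y_3>1\}$.

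By periodicity, each of these finitely many lines stays at a positive distance from the corresponding solid. It remains to take $r$ smaller than all these distances. ∎

**Theorem 3.4.** *In case (Q), the limits of Theorem 3.1 satisfy $p\in L^2(0,T;M)$ and Darcy's law*
$$\partial_tu_f^0=-q\,\partial_3p\ \text{ in }\Omega_K,\qquad u_f^0=0\ \text{ outside }\Omega_K.\tag{3.9}$$
*For a.e. $t$ and all $\theta\in L$,*
$$\int_\Omega(\mathbb QG-p\,\mathbb B):\mathcal G(\theta)=\int_\Omega\langle F\rangle\cdot\mathcal U(\theta).\tag{3.10}$$
*For all $\varphi\in L^2(0,T;M)\cap H^1(0,T;L^2(\Omega_p))$ with $\varphi(T)=0$,*
$$-\int_0^T\!\!\int_{\Omega_p}(M_0p+\mathbb B:G)\,\partial_t\varphi+\int_0^T\!\!\int_{\Omega_K}\mathbb K_{33}\,\partial_3p\,\partial_3\varphi=0.\tag{3.11}$$

Writing out $\mathcal G$ and $\mathcal U$ turns (3.10) and (3.11) into the two equations of [3, Theorem 3.7]. The space $M$ encodes the contact conditions: the pressure is continuous across open interfaces, and there is no flux through the others.

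*Proof.* **Step 1. Constitutive laws.** Equation (3.6) says that $\langle\mathbb AE:C\rangle=p\,\ell(C)$ for all $C\in\mathcal H$. By (3.7), $E=G+C_G+pC_0$ on $Y_s$. With Proposition 3.2 we get, for $G'\in\mathbb R^{2\times2}_{\rm sym}$,
$$\begin{gathered}\langle\Sigma\rangle:G'=(\mathbb QG-p\,\mathbb B):G',\qquad\langle\chi\operatorname{tr}E\rangle=M_0p+\mathbb B:G,\\ \langle\mathbb AE:E\rangle=\mathbb QG:G+M_0p^2 .\end{gathered}\tag{3.12}$$

**Step 2. The plate equation.** Test (2.6) with $v=h^{-1}\pi_h\mathcal U(\theta)$, for which $e_h(v)=\mathcal G(\theta)$. Since $S^h\overset2\rightharpoonup\Sigma^\nu$,
$$\int_\Omega(\mathbb QG-p\,\mathbb B)^\nu:\mathcal G(\theta)=\int_\Omega\langle F\rangle^\nu\cdot\mathcal U(\theta)+\lim_{h\to0}\eta\int_\Omega\kappa^h\pi_h(\partial_tu^h)^{\nu'}\cdot\mathcal U(\theta).\tag{3.13}$$
The last integral, multiplied by $\eta$, is $O(\sqrt\eta)$. In case (Q) this gives (3.10).

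**Step 3. Darcy's law.** Test (2.6) with $v=h\varphi\tau^h$ in either of two situations.

- (a) Inside a layer: $\varphi\in C_c^\infty(\omega\times I_i)$ and $\tau^h=\tau(y^h)$ with $\tau\in\mathcal V^i$.
- (b) At an open interface: $\varphi\in C_c^\infty(\omega\times(d_{i-1},d_{i+1}))$ and $\tau^h=\tilde\tau(\hat x/\varepsilon,(x_3-d_i^h)/\delta)$. Here we put $\tau=\tau^{i-1}$ for $x_3<d_i$ and $\tau=\tau^i$ for $x_3>d_i$.

In (b), the fields $\tau^h$ and $\varepsilon e_h(\tau^h)$ are uniformly bounded. They equal $\tau(y^h)$ and $(e_y\tau)(y^h)$ outside a slab of vanishing thickness.

In both situations $\operatorname{div}_h\tau^h=0$, and $v$ vanishes on the solid for small $h$. Moreover,
$$e_h(v)=\delta^{-1}\varphi\,\varepsilon e_h(\tau^h)+\tau^h\odot(h\nabla_{\hat x}\varphi,\partial_3\varphi).$$
So (2.6) reads
$$2\int_\Omega\varphi\,(D^h)^\nu:\varepsilon e_h(\tau^h)-\int_\Omega P^h\tau_3^h\,\partial_3\varphi=O(h+\delta),$$
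and in the limit
$$2\int_\Omega\varphi\,\langle D^\nu:e_y(\tau)\rangle=\int_\Omega p^\nu\langle\tau_3\rangle\,\partial_3\varphi.\tag{3.14}$$

For the fields of Lemma 3.3 we have $\langle\tau_3\rangle=1$. Then (3.14) says that $\partial_3p=-2\langle D:e_y(\tau)\rangle$ as a distribution, both in each permeable layer and across each open interface. The right side is square integrable, so $p\in L^2(0,T;M)$.

For general $\tau\in\mathcal V^i$, (3.14) now gives
$$2\langle e_y(\partial_tu_f^0):e_y(\tau)\rangle=-\langle\tau_3\rangle\,\partial_3p ,$$
where the right side is to be read as zero in an impermeable layer. Since $\partial_tu_f^0$ takes values in $\mathcal V$ and $u_f^0(0)=0$, comparison with (3.8) yields (3.9).

**Step 4. The pressure equation.** Inserting (3.9) and (3.12) in (3.5), we get for a.e. $t$
$$\int_{\Omega_p}(M_0p+\mathbb B:G)(t)\,\psi+\int_{\Omega_K}\mathbb K_{33}\Big(\int_0^t\partial_3p\,ds\Big)\partial_3\psi=0 .$$
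By density this holds for all $\psi\in M$. For $\varphi\in H^1(0,T;M)$ with $\varphi(T)=0$, take $\psi=\partial_t\varphi(t)$, integrate in $t$, and integrate the second term by parts. This gives (3.11). A general $\varphi$ is extended by zero beyond $T$ and approximated by $\sigma^{-1}\int_t^{t+\sigma}\varphi\,ds$. ∎

## 4. The problem with inertial term

**Theorem 4.1.** *In case (I), the conclusions of Theorem 3.1 hold, $p\in L^2(0,T;M)$, and (3.9) and (3.11) are satisfied. Moreover $\mathfrak b\in H^1(0,T;L^2(\omega))$, $\mathfrak b(0)=0$, and*
$$\partial_tu^h\overset*\rightharpoonup\partial_t\mathfrak b\,e_3,\qquad\kappa^h\partial_tu^h\overset*\rightharpoonup\kappa\,\partial_t\mathfrak b\,e_3\qquad\text{in }L^\infty(0,T;L^2(\Omega)).\tag{4.1}$$
*For all $\theta\in L^2(0,T;L)$ with $\theta_3\in H^1(0,T;H^2_\#(\omega))$ and $\theta_3(T)=0$,*
$$-\int_0^T\!\!\int_\omega\bar\kappa\,\partial_t\mathfrak b\,\partial_t\theta_3+\int_0^T\!\!\int_\Omega(\mathbb QG-p\,\mathbb B):\mathcal G(\theta)=\int_0^T\!\!\int_\Omega\langle F\rangle\cdot\mathcal U(\theta).\tag{4.2}$$

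*Proof.* In Section 3, hypothesis (Q) was used only to discard the last term of (3.13).

Now $u^h$ is bounded in $W^{1,\infty}(0,T;L^2(\Omega))$ and $u^h(0)=0$. By (3.1), $(u^h)^\nu\to\mathfrak b^\nu e_3$ strongly in $L^2(\Omega)$. This gives the claims on $\mathfrak b$ and the first limit in (4.1). For $\nu\in C_c^\infty(0,T)$,
$$(\kappa^h\partial_tu^h)^\nu=-\kappa^h(u^h)^{\nu'}\rightharpoonup-\kappa\,\mathfrak b^{\nu'}e_3,$$
which identifies the second limit.

The last term of (3.13) therefore equals $\int_\omega\bar\kappa\,(\partial_t\mathfrak b)^{\nu'}\theta_3$. This is (4.2) for test functions $\nu(t)\theta(\hat x)$, and these span a dense set. ∎

**Remark 4.2.** In [3, Theorem 4.1] the second limit in (4.1) is printed with $\bar\kappa$ in place of $\kappa$; that form is valid after integration in $x_3$. The additive constant in $\mathfrak a$ is also normalized differently there. The normalization forced by $\int_\Omega\kappa^hu^h=0$ is that of $L_{\kappa,0}$. Neither point affects the limit equations.

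## 5. Uniqueness and strong convergence

The derivation is now complete; this section records two consequences. Put $\eta_0=0$ in case (Q) and $\eta_0=1$ in case (I). Terms with the factor $\eta_0=0$ are omitted.

**Proposition 5.1.** *The limit problem has exactly one solution with $(\mathfrak a,\mathfrak b)\in L^2(0,T;L_{\kappa,0})$, $p\in L^2(0,T;M)$ and, in case (I), $\mathfrak b\in H^1(0,T;L^2(\omega))$ with $\mathfrak b(0)=0$. Hence (3.1), (3.3), (3.4) and the restriction of (3.2) to the solid hold without passing to a subsequence.*

*Proof.* Existence follows from Theorems 3.4 and 4.1. Given any solution, take $\nu$ as in (2.8). Test the plate equation with $\nu\,\partial_t(\mathfrak a,\mathfrak b)_\sigma(t)$, test (3.11) with $\nu\,p_\sigma(t)$, and add. The terms containing $\mathbb B$ cancel, and
$$\frac12\frac d{dt}\int_\Omega\big(\eta_0\kappa|\partial_t\mathfrak b_\sigma|^2+\mathbb QG_\sigma:G_\sigma+M_0p_\sigma^2\big)+\int_{\Omega_K}\mathbb K_{33}|\partial_3p_\sigma|^2=\int_\Omega\langle F_\sigma\rangle\cdot\partial_tU_\sigma.\tag{5.1}$$
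The integral under $d/dt$ vanishes at $t=0$. If $F=0$, it follows that $G_\sigma=0$ and $p_\sigma=0$ for all $\sigma$. So $p=0$, and $(\mathfrak a,\mathfrak b)$ is constant in space, hence zero. ∎

In the next statement $\mathcal T_h$ is the unfolding operator of Appendix B.

**Theorem 5.2.** *Suppose that $\pi_hF^h\to F$ strongly two-scale. For $j=1,2,3$ in case (Q), and $j=1,2$ in case (I), suppose also that $\partial_t(\pi_hF^h)_j\to\partial_tF_j$ strongly two-scale and $F_j(0)=0$. Then, strongly in $L^2$,*
$$\mathcal T_h\big((1-\chi^h)E^h\big)\to(1-\chi)E,\qquad\mathcal T_hD^h\to D,\qquad\sqrt\eta\,(\partial_tu^h-\eta_0\partial_t\mathfrak b\,e_3)\to0 .$$
*In particular, the elastic, viscous and kinetic energies, integrated over $(0,T)$, converge.*

*Proof.* Reflect the loads evenly about $t=T$. The hypotheses then hold on $(0,2T)$, and by uniqueness the new solutions extend the old ones.

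Integrate (5.1) over $(0,t)$, and integrate by parts in the components $j$ named in the statement. For these, $\partial_t(F_j)_\sigma=(\partial_tF_j)_\sigma$. Letting $\sigma\to0$ and using (3.9) and (3.12), we get for a.e. $t$
$$\frac{\eta_0}2\int_\Omega\kappa|\partial_t\mathfrak b|^2+\frac12\int_\Omega\langle\mathbb AE:E\rangle+2\int_0^t\!\!\int_\Omega\langle|D|^2\rangle=R(t),\tag{5.2}$$
where
$$R(t)=\sum_j\Big(\int_\Omega\langle F_j\rangle U_j-\int_0^t\!\!\int_\Omega\langle\partial_tF_j\rangle U_j\Big)+\eta_0\int_0^t\!\!\int_\Omega\langle F_3\rangle\,\partial_t\mathfrak b .$$

The right side of (2.7) has the same form, with $\pi_hF^h$ and $\pi_{1/h}u^h$ in place of $\langle F\rangle$ and $U$. By (3.1), $\pi_{1/h}u^h\overset2\rightharpoonup U$, and so $\partial_tu_3^h\overset2\rightharpoonup\partial_t\mathfrak b$ in case (I). By (B2), the integral of (2.7) over $(0,2T)$ therefore converges to that of (5.2).

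Expanding the squares and using (3.2), (3.3) and (4.1), we conclude that
$$\begin{aligned}\int_0^{2T}\!\!\int_\Omega\Big(\frac\eta2\kappa^h|\partial_tu^h-\eta_0\partial_t\mathfrak b\,e_3|^2&+\frac12\big\langle(\mathcal T_h\mathbb A^h)(\mathcal T_hE^h-E):(\mathcal T_hE^h-E)\big\rangle\\&+2(2T-t)\big\langle|\mathcal T_hD^h-D|^2\big\rangle\Big)\to0 .\end{aligned}$$
All three terms are non-negative, and $2T-t\geq T$ on $(0,T)$. ∎

## Appendix A. Korn's inequality and its consequences

Let $O\subset\mathbb R^3$ be a connected open set that is, up to a null set, a finite union of bounded Lipschitz subdomains. Korn's second inequality [17, Chapter I] states that $\|v\|_{H^1}\le C(\|e(v)\|_{L^2}+\|v\|_{L^2})$ on each of them. With Rellich's theorem, the usual argument by contradiction gives
$$\|v\|_{H^1(O)}\le C\|e(v)\|_{L^2(O)}\tag{A.1}$$
on every closed subspace of $H^1(O;\mathbb R^3)$ that contains no non-zero rigid motion. This applies to the fields on $Y$ that vanish on $Y_s^i$. It also applies to $\dot H^1_\#(\Omega;\mathbb R^3)$, because a rigid motion periodic in $\hat x$ is constant.

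Next consider the fields $\zeta+\Lambda y$ on $Y_s^i$, with $\zeta\in\dot H^1(\mathcal Y_s^i;\mathbb R^3)$ and $\Lambda\in\mathbb R^{3\times3}_{\rm sym}$. Suppose that $\zeta+\Lambda y=Ry+c$ with $R$ skew. The solid is joined through all three pairs of opposite faces, and comparing traces there gives $\Lambda=R$. So $\Lambda=0$ and $\zeta=0$. Hence $\zeta+\Lambda y$ determines $\zeta$ and $\Lambda$, and (A.1) gives
$$\|\zeta\|_{H^1(Y_s^i)}+|\Lambda|\le C\|e_y(\zeta)+\Lambda\|_{L^2(Y_s^i)}.\tag{A.2}$$

*Proof of Lemma 2.4.* Use $y^h$ as the variable, so that the cells are unit cubes and $\varepsilon e_h$ becomes $e$. For each vertex $n$ of the tiling, let $Q_n$ be the part of the plate in $n+(-1,1)^3$, and let $S_n$ be its solid part. Each $S_n$ is connected, and up to translation only finitely many configurations occur. Let $(\psi_n)$ be a partition of unity formed by the translates of one function in $C_c^\infty((-1,1)^3)$.

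Let $R_n$ be the $L^2(S_n)$-projection of $v$ onto the rigid motions. By (A.1),
$$\|v-R_n\|_{H^1(S_n)}\le C\|e(v)\|_{L^2(S_n)} .$$
The solid is Lipschitz. So a Sobolev extension followed by a cut-off extends $\psi_n(v-R_n)$ to a field $z_n$ on the plate that vanishes outside $Q_n$, depends linearly on $v$, and satisfies $\|z_n\|_{H^1}\le C\|e(v)\|_{L^2(S_n)}$. We fix one such operator for each configuration and put
$$\hat v=\sum_n(\psi_nR_n+z_n).$$
This field is periodic and equals $v$ on the solid.

On a cell $Z$ with a vertex $n'$ we have
$$e\Big(\sum_n\psi_nR_n\Big)=\sum_n(R_n-R_{n'})\odot\nabla\psi_n,$$
where $n$ runs over the vertices of $Z$. Since $R_n-R_{n'}$ is affine, its $L^2$ norm on $Z$ is controlled by its $L^2$ norm on the solid part of $Z$. The latter is at most $C(\|e(v)\|_{L^2(S_n)}+\|e(v)\|_{L^2(S_{n'})})$. Squaring and summing over the cells proves the lemma. ∎

## Appendix B. Auxiliary claims on two-scale convergence

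A bounded sequence $f^h$ in $L^2((0,T)\times\Omega)$ converges two-scale [1] to $f\in L^2((0,T)\times\Omega\times Y)$ if
$$\int_0^T\!\!\int_\Omega f^h\varphi\,\phi(y^h)\to\int_0^T\!\!\int_\Omega\varphi\,\langle f\phi\rangle$$
for all smooth $\varphi(t,x)$ and all $\phi\in C^\infty(\mathcal Y)$. The convergence is strong if the $L^2$ norms also converge. The definition without time is the same.

Following [6], let $\mathcal T_hf(x,y)$ be the value of $f$ at the point $x'$ in the cell of $x$ with $y^h(x')\equiv y$ modulo $\mathbb Z^3$. The operator $\mathcal T_h$ is multiplicative and preserves integrals. For continuous $\varphi$ and periodic $\phi\in L^2(Y)$, we have $\mathcal T_h(\varphi\,\phi(y^h))\to\varphi\phi$ in $L^2$. So weak (strong) two-scale convergence is weak (strong) $L^2$ convergence of $\mathcal T_hf^h$. This gives the following facts.

- **(B1)** Bounded sequences have two-scale convergent subsequences, and $L^\infty$ bounds in time pass to the limit. The convergence commutes with integration in time, and it implies $f^h\rightharpoonup\langle f\rangle$.
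- **(B2)** If $f^h\overset2\rightharpoonup f$ and $\mathcal T_h\psi^h\to\psi$ in $L^2$, then $\int f^h\psi^h\to\int\langle f\psi\rangle$. Also $\mathbb A^hf^h\overset2\rightharpoonup\mathbb Af$ and $\chi^hf^h\overset2\rightharpoonup\chi f$, since $\mathcal T_h\mathbb A^h=\mathbb A$ and $\mathcal T_h\chi^h=\chi$ outside a set of vanishing measure.
- **(B3)** If $f^h\overset2\rightharpoonup f$ and $\varepsilon\nabla_hf^h$ is bounded in $L^2$, then $f$ is $H^1(\mathcal Y)$-valued and $\varepsilon\nabla_hf^h\overset2\rightharpoonup\nabla_yf$. To see this, integrate by parts against $\varphi\,\phi(y^h)$ with $\varphi$ compactly supported, and use (1.1).

**Lemma B.1.** *Let $v^h\in L^2(0,T;H^1(\Omega;\mathbb R^3))$, and suppose that $E^h=e_h(v^h)\overset2\rightharpoonup E$. Then $E=\langle E\rangle+e_y(w)$, where for a.e. $(t,x)$ we have $w\in\dot H^1(\mathcal Y;\mathbb R^3)$ and $\|\nabla_yw\|_{L^2(Y)}\le C\|E\|_{L^2(Y)}$.*

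*Proof.* Write $\partial_a=a\cdot\nabla_h$. Fix $k\in\mathbb Z^3\setminus\{0\}$ and $\xi\perp k$. Substituting $E^h=e_h(v^h)$ verifies the Saint-Venant identity
$$\partial_k^2(\xi\cdot E^h\xi)+\partial_\xi^2(k\cdot E^hk)=2\,\partial_k\partial_\xi(k\cdot E^h\xi)$$
in the sense of distributions. Test it with $\varepsilon^2\psi^h$, where $\psi^h=\varphi\,e^{-2\pi ik\cdot y^h}$ and $\varphi\in C_c^\infty((0,T)\times\Omega)$. Applying (1.1) twice,
$$\varepsilon^2\partial_a\partial_b\psi^h=-4\pi^2(a\cdot k)(b\cdot k)\,\psi^h+O(\delta).$$
Since $\xi\cdot k=0$, only the first term of the identity survives in the limit. So the Fourier coefficient $E_k=\langle Ee^{-2\pi ik\cdot y}\rangle$ satisfies $\xi\cdot E_k\xi=0$ for all $\xi\perp k$, for a.e. $(t,x)$.

A symmetric matrix that vanishes as a form on $k^\perp$ can be written as
$$E_k=n\odot a_k,\qquad n=k/|k|,\qquad a_k=2E_kn-(n\cdot E_kn)\,n .$$
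As $|a_k|\le3|E_k|$, the real field
$$w=\sum_{k\neq0}\frac{a_k}{2\pi i|k|}\,e^{2\pi ik\cdot y}$$
has the required properties by Parseval's identity. ∎
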